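\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\JJ}{\mathbb J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ex}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sz}[1]{\langle #1\rangle}

\begin{document}
\title{Oscillation inequalities with sharp dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

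\begin{abstract}
We find the size of the constant in the uniform oscillation inequality for polynomial ergodic averages. For polynomials of degree at most $D$ and a convex body $B(0,c)\subseteq\Omega\subseteq B(0,1)$ in $\RR^k$, the constant on $L^p$, $1<p<\infty$, is at most $C_p(D^7k\log(2k/c))^{\max\{1/p,1/2\}}$. Quadratic examples show that the dependence on $k\ge3$ and $c\le1/8$ is optimal; for $p<2$ this requires that $c$ not be doubly exponentially small in $k$. We obtain corresponding maximal and variational inequalities, and a polynomial bound valid for all symmetric convex bodies.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the main results}
Fix integers $d,k\ge1$ and $D\ge2$. Let $P=(P_1,\dots,P_d)\colon\ZZ^k\to\ZZ^d$, where the $P_j$ are polynomials of degree at most $D$ with integer coefficients and no constant term. By a convex body we mean a bounded open convex set $\Omega\subset\RR^k$ containing the origin, and we put $\Omega_t:=t\Omega$. The customary normalization is
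\begin{equation}\label{norm}
B(0,c_\Omega)\subseteq\Omega\subseteq B(0,1).
\end{equation}
Given commuting invertible measure preserving maps $T_1,\dots,T_d$ of a $\sigma$-finite space $X$, set
\[
A_t^Pf(x):=\frac1{|\Omega_t\cap\ZZ^k|}\sum_{m\in\Omega_t\cap\ZZ^k}f\big(T_1^{P_1(m)}\cdots T_d^{P_d(m)}x\big),\qquad t>0.
\]
Mirek, S{\l}omian and Szarek \cite{MSS} proved that the oscillations \eqref{osc} of these averages are bounded on $L^p(X)$, uniformly in the sequence of times and in the coefficients of $P$, with an unspecified constant. Our first theorem bounds this constant in terms of every parameter other than $p$.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$, $\varrho\in(2,\infty)$ and $\beta:=\max\{1/p,1/2\}$. Assume \eqref{norm} and put
\[
L:=D^7k\log(2k/c_\Omega).
\]
Then every $f\in L^p(X)$ satisfies
\begin{gather}
\sup_{J\ge1}\ \sup_{0<I_0<\dots<I_J}\big\|O^2_{I,J}(A_t^Pf:t>0)\big\|_p\le C_pL^\beta\|f\|_p,\label{mainosc}\\
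\big\|\sup_{t>0}|A^P_tf|\big\|_p\le C_pL^{1/p}\|f\|_p,\qquad
\big\|V^\varrho(A^P_tf:t>0)\big\|_p\le C_{p,\varrho}L^\beta\|f\|_p,\label{mainmax}
\end{gather}
where the constants depend only on their subscripts. If \eqref{norm} is replaced by $-\Omega\subseteq a\Omega$ for some $a\ge1$, the same inequalities hold with $L:=D^7k^2\log(2ak)$.
\end{theorem}

Several comments will place Theorem \ref{main} in context.
\begin{enumerate}[label=\arabic*.]
\item Oscillations were the tool by which Bourgain \cite{B} proved his polynomial ergodic theorem. The uniform inequality for Birkhoff averages is due to Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}. For $A^P_t$, variational and jump inequalities were obtained in \cite{MST,MSZ3}. The theorem of \cite{MSS} has since received other proofs \cite{Slo,KMSZ}, and has counterparts for primes \cite{MeS} and for several parameters \cite{HKL}. To our knowledge, the growth of its constant in $k$ or $D$ has not been studied.

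\item The usual proofs apply the Ionescu--Wainger theorem \cite{IW} and the Magyar--Stein--Wainger sampling principle \cite{MSW} in dimension $\binom{k+D}{D}-1$. The explicit constants recorded for these tools by Tao \cite{Tao} are exponential in that dimension. The bound \eqref{mainosc} is polynomial in $D$ and sublinear in $k$.

\item High dimensions have been studied extensively for $P(m)=m$. There are dimension-free maximal estimates for balls \cite{HNW} and cubes \cite{BMSW,MSWr}, while some ellipsoids force growth of order at least $(\log k)^{1/p}$, see \cite{BMSW}. The quantity $k\log k$ is familiar from the continuous weak type bound of Stein and Str\"omberg \cite{SS}, see also \cite{NT}. Growth in the degree was studied by Parissis \cite{Par} for the continuous moment curve on $L^2$.

\item The last assertion of Theorem \ref{main} covers every symmetric body, however eccentric.

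\item The proof uses the circle method, with the Gauss sums kept inside the Ionescu--Wainger multipliers as in \cite{KMSZ}. It has three main ingredients: sharp square function estimates for the continuous averages (Proposition \ref{cont}), a dimension-free form of the Ionescu--Wainger theorem (Proposition \ref{IW} and Lemma \ref{transfer}), and a Weyl inequality whose exponent is independent of $k$ and polynomial in $1/D$ (Proposition \ref{weyl}).
\end{enumerate}

Our second theorem gives the matching examples. Let $C_p^{\rm osc}(\Omega,P)$ and $C^{\max}_p(\Omega,P)$ be the best constants in the oscillation and maximal inequalities, taken over all systems.

\begin{theorem}\label{lower}
Let $k\ge3$, $0<c\le1/8$ and $L_0:=k\log(2k/c)$. There are a convex body satisfying \eqref{norm} with $c_\Omega=c$ and a polynomial $P\colon\ZZ^k\to\ZZ$ of degree at most two such that, for all $p\in(1,\infty)$,
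\[
C^{\rm osc}_p(\Omega,P)\gtrsim L_0^{1/2}+\min\{L_0,2^{k/2}\}^{1/p},\qquad
C^{\max}_p(\Omega,P)\gtrsim\min\{L_0,2^{k/2}\}^{1/p},
\]
with absolute implied constants. If $c\le(640k)^{-3}$, then $P$ can be taken linear.
\end{theorem}

For such $k$ and $c$, and for fixed $p$ and $D$, the optimal constant in the theorem of \cite{MSS} therefore has the exact order
\[
\big(k\log(2k/c)\big)^{\max\{1/p,1/2\}}.
\]
This holds without further restriction for $p\ge2$, and for $p<2$ whenever $L_0\lesssim2^{k/2}$. In particular, the dependence on $c_\Omega$, which is implicit in \cite{MSS}, cannot be removed even for $k=3$.

We do not determine the true growth in $D$, which lies between $(\log D)^\beta$ and $D^{7\beta}$, see Remark \ref{last}. Nor do we claim sharpness for $p<2$ and doubly exponentially small $c$, or for the power $k^2$ in the last assertion of Theorem \ref{main}.

Section \ref{tools} contains the notation and the real-variable estimates. Theorem \ref{main} is proved in Section \ref{upper}, and Theorem \ref{lower} in Section \ref{examples}.

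\section{Notation and basic tools}\label{tools}
\subsection{Basic notation}
We write $[N]:=\{1,\dots,N\}$, $\ex(z):=e^{2\pi iz}$, and $\|z\|:=\operatorname{dist}(z,\ZZ)$ for real $z$. Averages are denoted by $\EE$, and $|\cdot|_1$ is the $\ell^1$ norm. \emph{Implied constants depend at most on the Lebesgue exponents and on $\varrho$.}

Let $\Gamma:=\{\gamma\in\ZZ_{\ge0}^k:1\le|\gamma|\le D\}$, where $|\gamma|:=\gamma_1+\dots+\gamma_k$, and $(x)^\Gamma:=(x^\gamma)_{\gamma\in\Gamma}$. We identify $\xi\in\RR^\Gamma$ with the polynomial $\xi(x):=\xi\cdot(x)^\Gamma$. The denominator of a rational vector is the least common denominator of its entries. For $b\in\QQ^\Gamma$ with denominator $q$ put
\[
m_t(\xi):=\EE_{x\in\Omega_t\cap\ZZ^k}\ex(\xi(x)),\qquad
\Phi_t(\xi):=\EE_{x\in\Omega_t}\ex(\xi(x)),\qquad
G(b):=\EE_{x\in[q]^k}\ex(b(x)).
\]
The Fourier transform of a measure $\sigma$ is $\int\ex(\xi\cdot y)\,d\sigma(y)$, and a multiplier and its operator share the same symbol. Thus $m_t$ acts on $\ell^p(\ZZ^\Gamma)$ and $\Phi_t$ on $L^p(\RR^\Gamma)$. With $\mathsf N(t):=|\Omega_t\cap\ZZ^k|$, their kernels satisfy, in total variation and for $s<t$,
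\begin{equation}\label{TV}
\|m_t-m_s\|_{\rm TV}\le2\log\big(\mathsf N(t)/\mathsf N(s)\big),\qquad\|\Phi_t-\Phi_s\|_{\rm TV}\le2k\log(t/s).
\end{equation}

\subsection{Oscillation and variation semi-norms}
For $\II\subseteq(0,\infty)$ and $I_0<\dots<I_J$ in $\II$ let
\begin{equation}\label{osc}
O^2_{I,J}(a_t:t\in\II):=\Big(\sum_{j=0}^{J-1}\sup_{t\in[I_j,I_{j+1})\cap\II}|a_t-a_{I_j}|^2\Big)^{1/2}.
\end{equation}
The variation $V^\varrho(a_t:t\in\II)$ is the supremum of $(\sum_j|a_{t_{j+1}}-a_{t_j}|^\varrho)^{1/\varrho}$ over increasing sequences in $\II$. By monotone convergence we may fix a finite set $\II$. Throughout, $\cN(a)$ denotes either $\sup_\II|a_t|+O^2_{I,J}(a)$ or $\sup_\II|a_t|+V^\varrho(a)$. For any interval $\JJ$, and any partition of $\II$ into intervals $\JJ_n$,
\begin{equation}\label{N}
\cN(a)\le\sup_{\II}|a_t|+V^2(a),\qquad\cN(\one_\JJ a)\lesssim\cN(a),\qquad
\cN(a)\lesssim\Big(\sum_n\cN(\one_{\JJ_n}a)^2\Big)^{1/2}.
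\end{equation}
The last bound holds because an increment of $a$ is the sum of the corresponding increments of at most two of the functions $\one_{\JJ_n}a$. For a partition into $N$ intervals it implies
\begin{equation}\label{split}
\|\cN(a)\|_p\lesssim N^\beta\max_n\|\cN(\one_{\JJ_n}a)\|_p.
\end{equation}
We also use the Rademacher--Menshov inequality \cite[Lemma 2.5]{MSZ2},
\begin{equation}\label{RM}
V^2(a_n:0\le n\le2^m)\le\sqrt2\sum_{l=0}^m\Big(\sum_{0\le i<2^{m-l}}|a_{(i+1)2^l}-a_{i2^l}|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{length}
Let $(B_t)$ be operators on $L^p$ of norm at most $\alpha$, indexed by an interval $\JJ$. If the path $t\mapsto B_t$ has length at most $\Lambda$ in operator norm, where $\Lambda\ge\alpha$, then $\|\cN(\one_\JJ B_tf)\|_p\lesssim\alpha^{1-\beta}\Lambda^\beta\|f\|_p$.
\end{lemma}
\begin{proof}
Cut $\JJ\cap\II$ into at most $2\Lambda/\alpha$ intervals, on each of which the length is at most $\alpha$. On each piece the triangle inequality gives the bound $O(\alpha)\|f\|_p$. Now apply \eqref{split}.
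\end{proof}

\subsection{Polynomials on convex bodies}
For the rest of this section $\Omega$ is any convex body containing $B(0,1)$. Put $\sz\theta_t:=\sup_{\Omega_t}|\theta|$. With a large absolute constant $C_*$, fix $R$ such that
\[
C_*D\log(kD)\le\log R\le2C_*D\log(kD),\qquad K:=k\log R\in\ZZ.
\]
We need two classical facts about real polynomials of degree at most $D$. Markov's inequality states that $\sup_{[0,1]}|g'|\le2D^2\sup_{[0,1]}|g|$. The Brudnyi--Ganzburg inequality \cite{BG} states that
\begin{equation}\label{BG}
|\{x\in\Omega_t:|\theta(x)|\le\lambda\sz\theta_t\}|\le4k\lambda^{1/D}|\Omega_t|,\qquad\theta\ne0,\ \lambda>0.
\end{equation}
We also use polar coordinates: a uniform point of $\Omega_t$ has the form $\rho u$, where $u\in\partial\Omega$ has a law independent of $t$, and $\rho$ is independent of $u$ with density $k\rho^{k-1}t^{-k}$ on $(0,t)$.

\begin{lemma}\label{poly}
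For $\theta\in\RR^\Gamma$ and $t>0$ the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item $\sz\theta_{st}\le2D^2s\sz\theta_t$ for $0<s\le1$, and $\sz\theta_t^2\le2(8k)^{2D}\EE_{\Omega_t}\theta^2$.
\item $|\theta|_1+\sup_{\Omega_t}|\nabla\theta|\le R\sz\theta_t/t$ if $t\ge1$.
\item $|\Phi_t(\theta)|\lesssim kD\sz\theta_t^{-1/(2D)}$.
\item Let $u=u(0)+\theta$. If $\|u(x)\|\le\eps$ on a subset of $\Omega_t$ of relative volume at least $\eta\ge50\eps$, then $\|u(0)\|+\sz\theta_t\le R\eta^{-2D}\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Markov's inequality on rays, and \eqref{BG} with $\lambda=(8k)^{-D}$.

(b) Markov's inequality on the cube $[-t/\sqrt k,t/\sqrt k]^k$ gives $|\theta_\gamma|\le(D^2\sqrt k/t)^{|\gamma|}\sz\theta_t$, and $|\Gamma|\le(k+1)^D$. On segments it gives $|(z-x)\cdot\nabla\theta(x)|\le2D^2\sz\theta_t$ for $x\in\Omega_t$ and $|z|<t$. Subtracting the case $z=0$, we get $|\nabla\theta(x)|\le4D^2\sz\theta_t/t$.

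(c) This is a crude estimate of the kind studied in \cite{CW}. Assume $\Lambda:=\sz\theta_t\ge1$ and put $\tilde\theta(x):=x\cdot\nabla\theta(x)$. Since $\theta(x)=\int_0^1\tilde\theta(sx)\,ds/s$, part (a) gives $\sz{\tilde\theta}_t\ge\Lambda/(2D^2)$. By \eqref{BG} the set where $|\tilde\theta|\le\Lambda^{1/2}$ has relative volume $O(k\Lambda^{-1/(2D)})$. Its complement meets each ray in $O(D)$ intervals on which $\partial_\rho\theta(\rho u)$ is monotone and at least $\Lambda^{1/2}/t$ in modulus. By van der Corput's first derivative test, the complement contributes $O(kD\Lambda^{-1/2})$.

(d) Let $l:=\lfloor1/(4\eps)\rfloor\ge6/\eta$. The Fej\'er kernel $\sum_{|j|<l}(1-|j|/l)\ex(jz)$ is nonnegative, and is at least $l/3$ when $\|z\|\le\eps$. Put $z=u(x)$, average over $\Omega_t$, and use (c):
\[
\eta l/3\le1+O\big(kDl(l\sz\theta_t)^{-1/(2D)}\big).
\]
Hence $\sz\theta_t\le8\eps\,O(kD/\eta)^{2D}$. Finally, $\|u(0)\|\le\eps+\sz\theta_t$.
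\end{proof}

By convexity $\Omega_s+B(0,h)\subseteq\Omega_{s+h}$. So for $h\le t/k$ the $h$-neighbourhood of $\partial\Omega_t$ has volume $O(kh/t)|\Omega_t|$. For $t\ge k^2$ it follows that $\mathsf N(t)=(1+O(k^{3/2}/t))|\Omega_t|$. It also follows that translation by $h\in\ZZ^k$ changes the uniform measure on $\Omega_t\cap\ZZ^k$ by $O(k(|h|+\sqrt k)/t)$ in total variation. If $b$ has denominator at most $q$, then tiling by period cubes of $b$, and discarding those that meet the boundary, gives
\begin{equation}\label{approx}
|m_t(b+\theta)-G(b)\Phi_t(\theta)|\lesssim k^{3/2}q\big(t^{-1}+\sup_{\Omega_t}|\nabla\theta|\big).
\end{equation}

\subsection{Continuous averages}
For $n\in\ZZ$ define
\[
\cQ_n(\theta):=\EE_{\Omega_{R^n}}\theta^2,\qquad g_n:=e^{-\cQ_n},\qquad\Delta_n:=g_n-g_{n+1},\qquad n(t):=\lfloor\log_Rt\rfloor.
\]
By Lemma \ref{poly}(a), $\cQ_{n+1}\ge R\cQ_n$ and $\cQ_n(\theta)\le\sz\theta_{R^n}^2\le R\cQ_n(\theta)$. For $\theta\neq0$ let $n_0$ be the last $n$ with $\cQ_n(\theta)\le1$. Lemma \ref{poly}(c) and the bound $|\Phi_t(\theta)-1|\le2\pi\sz\theta_t$ then give
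\begin{equation}\label{decay}
|\Phi_t(\theta)-\one_{n\le n_0}|+|g_n(\theta)-\one_{n\le n_0}|\lesssim2^{-|n-n_0|},\qquad R^n\le t\le R^{n+1}.
\end{equation}

For $1<p<\infty$ and any increasing sequence $(n_i)$ we have
\begin{equation}\label{mart}
\begin{gathered}
\|\cN(g_{n(t)}f)\|_p+\Big\|\Big(\sum_i|(g_{n_{i+1}}-g_{n_i})f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p,\\
\Big\|\Big(\sum_n|g_nh_n|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_n|h_n|^2\Big)^{1/2}\Big\|_p.
\end{gathered}
\end{equation}
This follows from Rota's dilation \cite{Rota}. Let $x\in\RR^\Gamma$ carry Lebesgue measure. Let $Z_n-x$ be an independent Gaussian process with independent increments and characteristic functions $e^{-\cQ_n/2}$. With $\mathcal F_n:=\sigma(Z_j:j\ge n)$ and $\mathfrak f_n:=\EE[f(x)|\mathcal F_n]$ one has $g_nf=\EE[\mathfrak f_n|x]$. So \eqref{mart} reduces to the martingale inequalities of Doob, Burkholder and Stein \cite{Hyt} and of L\'epingle \cite{Lep}. For oscillations (compare \cite{JKRW,MSS}), put $d_j:=\mathfrak f_{n(I_j)}-\mathfrak f_{n(I_{j+1})}$. On $[I_j,I_{j+1})$ we have $\mathfrak f_{n(t)}-\mathfrak f_{n(I_j)}=\EE[d_j|\mathcal F_{n(t)}]-d_j$, so the $\ell^2$-valued Doob inequality and Burkholder's inequality apply.

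For $l\ge0$ and $i\in\ZZ$ let $\tau_{l,i}:=\exp(i2^{-l}/k)$ and $\tau_i:=\tau_{0,i}$. Set
\[
\sigma_{0,i}:=\Phi_{\tau_i}-g_{n(\tau_i)},\qquad\sigma_{l,i}:=\Phi_{\tau_{l,i+1}}-\Phi_{\tau_{l,i}}\quad(l\ge1),\qquad
\cS_lf:=\Big(\sum_i|\sigma_{l,i}f|^2\Big)^{1/2}.
\]
Apply \eqref{N} with the intervals $[\tau_i,\tau_{i+1})$, and \eqref{RM} on each of them. For Schwartz $f$, continuity in $t$ gives
\begin{equation}\label{pointwise}
\cN(\Phi_tf-g_{n(t)}f)\lesssim\sum_{l\ge0}\cS_lf.
\end{equation}

\begin{proposition}\label{cont}
For $1<p<\infty$ one has $\sum_{l\ge0}\|\cS_l\|_{p\to p}\lesssim(D^2K)^\beta\lesssim(D^4k\log(2k))^\beta$.
\end{proposition}
\begin{proof}
We have $\cS_lf\le\sum_{j\in\ZZ}\cS_{l,j}f$, where $\cS_{l,j}$ is defined with $\sigma_{l,i}\Delta_{n(\tau_{l,i})+j}$ in place of $\sigma_{l,i}$. There are $K2^l$ indices $i$ with $n(\tau_{l,i})=n$. For these, $|\sigma_{l,i}|\lesssim2^{-3l/4-|n-n_0|/4}$ by \eqref{TV} and \eqref{decay}. Since $|\Delta_{n+j}|\lesssim2^{-|n+j-n_0|}$, Plancherel's theorem gives
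\begin{equation}\label{L2}
\|\cS_{l,j}\|_{2\to2}\lesssim K^{1/2}2^{-(l+|j|)/4}.
\end{equation}

Let $B_q$ be the $L^q(\ell^2)\to L^q(\ell^2)$ norm of the positive operator
\[
(h_n)_n\mapsto(\Phi_{\tau_i}h_n)_{n\in\ZZ,\ nK<i\le(n+1)K}.
\]
As $t$ runs through $[\tau_{i-1},\tau_i]$, the density $\one_{\Omega_t}/|\Omega_t|$ has size and total variation $O(\one_{\Omega_{\tau_i}}/|\Omega_{\tau_i}|)$ at every point. Taking $h_n=|\Delta_{n+j}f|$ and using \eqref{mart}, we obtain
\begin{equation}\label{Lq}
\|\cS_{l,j}\|_{q\to q}\lesssim B_q+K^{1/2},\qquad1<q<\infty.
\end{equation}

For $p\le2$ we use the bootstrap of Nagel, Stein and Wainger \cite{NSW}. Let $M_q$ be the $L^q$ norm of $f\mapsto\sup_t|\Phi_tf|$. By \eqref{mart}--\eqref{L2}, $M_2\lesssim K^{1/2}$. Suppose that $M_s\lesssim K^{1/s}$ for some $s\le2$. The positive operator above has norm at most $K$ on $L^1(\ell^1)$ and at most $M_s$ on $L^s(\ell^\infty)$. Hence $B_q\lesssim K^{1/q}$ for $1/q=1/2+1/(2s)$. Interpolating \eqref{Lq} with \eqref{L2} gives $\sum_l\|\cS_l\|_{p\to p}\lesssim K^{1/p}$ for $q<p\le2$, and so $M_p\lesssim K^{1/p}$. As $q'=2s'$, every $p>1$ is reached in finitely many steps.

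In particular, take $k=1$ and $\Omega=(-1,1)$, and transfer \cite{Cal}. This shows that the maximal average along any real polynomial curve of degree at most $D$ has norm $O(D^2)$ on $L^s$, for each $s>1$.

For $p>2$ it suffices to prove $B_q^2\lesssim D^2K$ for $q>2$, and then to interpolate again. Since $|\Phi_th|^2\le\Phi_t|h|^2$, duality bounds $B_q^2$ by the $L^{(q/2)'}$ norm of
\[
w\mapsto\sup_n\sum_{nK<i\le(n+1)K}\Phi_{\tau_i}^*|w|.
\]
In polar coordinates the inner sum has radial density
\[
\frac k\rho\sum_{nK<i\le(n+1)K}(\rho/\tau_i)^k\one_{\rho<\tau_i}\le\frac{2k}{\max\{\rho,R^n\}}\one_{\rho<R^{n+1}}.
\]
The right side is nonincreasing in $\rho$ and has integral at most $4K$. So the supremum is at most $4K$ times an average over $u$ of the maximal functions along $\rho\mapsto(\rho u)^\Gamma$. This gives the required bound.
\end{proof}

\section{Uniform oscillation inequalities: Proof of Theorem \ref{main}}\label{upper}
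The heart of the matter is an estimate at large scales.

\begin{theorem}\label{large}
For $1<p<\infty$ there is $A_p\ge1$ such that, with $T:=(2k)^{A_pD^7}$, every convex body $\Omega\supseteq B(0,1)$ satisfies
\[
\|\cN(\one_{t\ge T}m_tf)\|_p\lesssim(D^7k\log(2k))^\beta\|f\|_p,\qquad f\in\ell^p(\ZZ^\Gamma).
\]
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main}]
The map $P$ factors as $x\mapsto(x)^\Gamma$ followed by a homomorphism $\ZZ^\Gamma\to\ZZ^d$. By Calder\'on's principle \cite{Cal}, Theorem \ref{large} therefore holds for $A^P_t$ with the same constant.

Assume \eqref{norm}. Theorem \ref{large} for $\Omega/c_\Omega$ handles $t\ge T/c_\Omega$. For smaller $t$ we have $\mathsf N(t)\le(3T/c_\Omega)^k$, so \eqref{TV} and Lemma \ref{length} apply with $\alpha=1$ and $\Lambda\simeq L$. Thus $\|\cN(A^P_tf)\|_p\lesssim L^\beta\|f\|_p$. This contains all three inequalities except the maximal one for $p>2$, which follows by interpolation between $L^2$ and $L^\infty$.

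Now assume $-\Omega\subseteq a\Omega$. Put $\Omega':=\Omega\cap(-\Omega)$, so that $\Omega'\subseteq\Omega\subseteq a\Omega'$. Let $\lambda_1\le\dots\le\lambda_k$ be the successive minima of $\Omega'$, and $\lambda_{k+1}:=\infty$. Choose independent lattice vectors attaining them, and let $V_i$ be the span of the first $i$. For $t\le\lambda_1/a$ the average is the identity. For $t\in(\lambda_i/a,\lambda_{i+1}/a]$ we have $\Omega_t\cap\ZZ^k\subset V_i$. Split this interval at $Tk^2\lambda_i$.

The lattice $V_i\cap\ZZ^k$ has a basis whose $\Omega'$-norms are at most $k\lambda_i$ \cite[Chapter V]{Cas}. In this basis $k^2\lambda_i\Omega\cap V_i$ contains the unit ball, so Theorem \ref{large} in dimension $i$ handles the upper part. On the lower part $t$ varies by a factor of at most $\kappa:=aTk^2$. The set $\Omega_{\kappa t}$ is covered by $(1+4a\kappa)^k$ translates of $\frac t2\Omega'$, and each contains at most $\mathsf N(t)$ lattice points. So Lemma \ref{length} applies there with $\Lambda\simeq D^7k\log(2ak)$. We finish by \eqref{split} with $2k+1$ intervals.
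\end{proof}

For the rest of this section $\Omega\supseteq B(0,1)$.

\subsection{A dimension-free Ionescu--Wainger theorem}
Let $Q_1,Q_2,\dots$ be finitely many pairwise coprime integers in $[2,Q]$. Let $\mathcal A$ be a family of sets of indices, each of size at most $r$, where $r\ge1$. For a set $S$ of indices, let $\Sigma(S)\subset\QQ^\Gamma$ consist of the vectors congruent modulo $\ZZ^\Gamma$ to some $\sum_{i\in S}b_i$ with $b_i\in Q_i^{-1}\ZZ^\Gamma\setminus\ZZ^\Gamma$. Put
\[
\Sigma:=\bigcup_{S\in\mathcal A}\Sigma(S),\qquad\phi_\eps(\xi):=\prod_{\gamma\in\Gamma}(1-|\xi_\gamma|/\eps)_+^2.
\]
The following variant of the results of \cite{IW,Tao} has no loss in $|\Gamma|$, because $\phi_\eps$ has a positive kernel.

\begin{proposition}\label{IW}
Let $p_0\ge2$ be an even integer and $\eps\le Q^{-p_0r}$. For all $v\in\ZZ^\Gamma$ and $y\in\RR^\Gamma$ the multiplier
\[
\sum_{b\in\Sigma}\ex\big(b\cdot v+(\xi-b)\cdot y\big)\phi_\eps(\xi-b)
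\]
has norm at most $C_{p_0}^r$ on $\ell^p(\ZZ^\Gamma)$ whenever $p_0'\le p\le p_0$.
\end{proposition}
\begin{proof}
By duality and interpolation we may take $p=p_0$.

\emph{Step 1.} Let $X_i$ be independent random variables with finitely many values. Let $F_S$ be functions of $X_S:=(X_i)_{i\in S}$ with mean zero in each variable. For some $\lambda=\lambda(p)\in(0,1]$ we claim that
\begin{equation}\label{ros}
\EE\Big|\sum_S\lambda^{|S|}F_S\Big|^p\le\sum_W\EE_{X_W}\Big(\sum_{S\supseteq W}\EE_{X_{S\setminus W}}|F_S|^2\Big)^{p/2}.
\end{equation}
This is a Rosenthal inequality, see \cite{GLZ}; we prove it by tensorization, as in \cite{KLM}. Let $a$ be a vector and $h$ a mean zero random vector in a Hilbert space. For small $\lambda$, Taylor's formula gives
\[
\EE|a+\lambda h|^p\le|a|^p+C_p\lambda^2\big(|a|^{p-2}\EE|h|^2+\EE|h|^p\big)\le(|a|^2+\EE|h|^2)^{p/2}+\EE|h|^p.
\]
Now induct on the number of variables. Freeze the last one, $X_m$, and apply \eqref{ros} to $F_S+\lambda F_{S\cup\{m\}}$, where $m\notin S$. Average over $X_m$, using the last display with $a=(F_S)_{S\supseteq W}$ and $h=(F_{S\cup\{m\}})_{S\supseteq W}$ in $\bigoplus_SL^2(X_{S\setminus W})$. The two resulting terms are those indexed by $W$ and $W\cup\{m\}$ in \eqref{ros}.

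\emph{Step 2.} Let $\psi\ge0$ be the product of Fej\'er kernels on $\RR^\Gamma$ with $\hat\psi^2=\phi_\eps$. By Poisson summation, for every $z\in\RR^\Gamma$ the weights $\nu_z(w):=\psi(w-z)$ form a probability measure on $\ZZ^\Gamma$. It is exactly equidistributed modulo each integer up to $1/\eps$. So under $\nu_z$ any $pr$ of the residues $X_i:=w\bmod Q_i$ are independent and uniform.

For finitely supported $f$ and $S\in\mathcal A$ put
\[
F^z_S(x):=\sum_{b\in\Sigma(S)/\ZZ^\Gamma}\ex(-b\cdot x)\sum_w\nu_z(w)f(w)\ex(b\cdot w),\qquad F^z:=\sum_{S\in\mathcal A}F_S^z.
\]
Then $F^z_S$ is the orthogonal projection of $f$, in $L^2(\nu_z)$, onto the space $\mathcal H_S$ of functions of $X_S$ with mean zero in each variable. Equivalently,
\[
F^z_S=\sum_{V\subseteq S}(-1)^{|S\setminus V|}\EE_{\nu_z}[f|X_V].
\]
Consider the linear map $f\mapsto(F^z_S)_{W\subseteq S\in\mathcal A}$, with values in the mixed norm space on the right of \eqref{ros}. With exponent $2$ in place of $p$ its norm is at most $2^{r/2}$, by Bessel's inequality.

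With exponent $\infty$ its norm is at most $2^r$. Indeed, fix $W$ and $X_W$, and group the last sum according to $U=V\cap W$. Up to sign, each group is the projection of $f$ onto $\mathcal H_{S\setminus W}$ for the conditional measure $\nu_z(\cdot|X_U)$. These spaces remain orthogonal for that measure, so Bessel's inequality applies to each of the at most $2^r$ groups.

By interpolation and \eqref{ros}, the mean of $|F^z|^p$ over a period therefore satisfies
\begin{equation}\label{local}
\EE|F^z|^p\le(2/\lambda)^{rp}\sum_w\nu_z(w)|f(w)|^p.
\end{equation}

\emph{Step 3.} The operator in question has kernel $(\psi*\psi)(x-y)\sum_{b\in\Sigma/\ZZ^\Gamma}\ex(b\cdot(v-x))$. It thus maps $f$ to $\int\nu_{y+z}(x)F^z(x-v)\,dz$. The frequencies of $|F^z|^p$ have denominators at most $Q^{pr}$. By Jensen's inequality, the $p$-th power of the norm of the image is at most
\[
\int\sum_x\nu_{y+z}(x)|F^z(x-v)|^p\,dz=\int\EE|F^z|^p\,dz\le(2/\lambda)^{rp}\|f\|_p^p,
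\]
where the last step is \eqref{local}.
\end{proof}

\subsection{Minor arcs: a Weyl inequality}
\begin{proposition}\label{weyl}
There is an absolute constant $C_0$ with the following property. Let $t\ge(2k)^{C_0D^7}$ and $\kappa:=1/(C_0D^6)$. For each $\xi\in\RR^\Gamma$ there is $b\in\QQ^\Gamma$ such that
\[
|m_t(\xi)|\le|G(b)\Phi_t(\xi-b)|+t^{-\kappa}.
\]
\end{proposition}
\begin{proof}
Put
\[
N:=\lfloor t^{1/2}\rfloor,\qquad H:=N^{1/(1000D^3)},\qquad M:=\lceil H^{D+2}\rceil,\qquad\delta:=t^{-\kappa}/4.
\]
For large $C_0$, each quantity of the form $(2k)^{O(D^4)}\delta^{-O(D^3)}$ below is at most $H^{1/10}$. We use this without further mention.

\emph{Step 1: one variable.} Let $\psi(x)=\sum_{j\le D}\alpha_jx^j$ be real, with $|\EE_{x\in[N]}\ex(\psi(x))|\ge\delta$. We claim that for some positive integer $q\le H$, and a proportion at least $\delta/4$ of the $x\in[N]$,
\begin{equation}\label{oned}
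\|q\psi^{(j)}(x)/j!\|\le N^{-1/4},\qquad1\le j\le D.
\end{equation}

We use Vinogradov's shifting argument. Let $S(\alpha):=\sum_{x\in[N]}\ex(\alpha_1x+\dots+\alpha_Dx^D)$. His mean value theorem \cite[Chapter VI]{Kar} states that, for integers $\tau\ge1$ and $m=D\tau$,
\[
\int_{[0,1]^D}|S|^{2m}\le(D\tau)^{6D\tau}(2D)^{4D(D+1)\tau}N^{2m-\frac12D(D+1)(1-(1-1/D)^\tau)}.
\]
For $\tau=\lceil20D\log D\rceil$ the right side is at most $H^{1/5}N^{2m-D(D+1)/2}$.

For each integer $0\le y\le H^{1/2}$ consider the box centred at the nonconstant coefficients of $\psi(\cdot+y)$, with half-sides $\delta N^{-j}/(30D)$. On it $|S|\ge\delta N/2$. By the mean value bound these boxes cannot be pairwise disjoint modulo one. Let those for $y'<y$ meet, and put $u:=y-y'$. The coefficient of $x^j$ in $\psi(x+y)-\psi(x+y')$ is within $N^{-j}$ of an integer. Replacing $x$ by $x-y'$ gives
\[
\Big\|\sum_{i>j}\binom iju^{i-j}\alpha_i\Big\|\le2^DN^{-j},\qquad1\le j<D.
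\]
Multiply by $D!/(j+1)!$, and put $e_i:=N^{i-1}\|D!u\alpha_i/(i-1)!\|$. We get $e_{j+1}\le2^DD!(1+\sum_{i>j+1}e_i)$, so $e_i\le(2^{D+1}D!)^D$ for $i\ge2$. Thus $q:=D!u\le H$ satisfies
\[
\|q\psi^{(j)}(x)/j!\|\le HN^{1-j},\qquad x\in[N],\quad2\le j\le D.
\]

It remains to treat $j=1$. Let $N_1:=\lfloor N^{1/3}\rfloor$. For $l\in[N_1]$, Taylor's formula shows that $\psi(x+ql)-\psi(x)-ql\psi'(x)$ is within $N^{-1/4}$ of an integer. Shifting $x$ by $ql$ in the original sum, we obtain
\[
\EE_{x\in[N]}\big|\EE_{l\in[N_1]}\ex(ql\psi'(x))\big|\ge\delta/2.
\]
For a proportion at least $\delta/4$ of the $x$ the inner average has modulus at least $\delta/4$. For these, $\|q\psi'(x)\|\le2/(\delta N_1)$. This proves \eqref{oned}.

\emph{Step 2: common denominators.} Let $\mathcal B:=\{0,\dots,M\}^k$, let $\eps\le N^{-1/5}$, and let $u$ be a real polynomial of degree at most $D$. Suppose that each $h\in\mathcal B$ has a positive integer $q_h\le H$ with $\|q_hu(h)\|\le\eps$. We claim that a single positive integer $q\le H$ satisfies $\|qu(h)\|\le H\eps$ on all of $\mathcal B$.

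Choose $v(h)\in q_h^{-1}\ZZ$ within $\eps$ of $u(h)$. A difference of $v$ of order $D+1$ in a coordinate direction has denominator at most $H^{D+2}$ and modulus at most $2^{D+1}\eps<H^{-D-2}$, so it vanishes. Hence $v$ extends to a rational polynomial of degree at most $D$ in each variable.

Take a line parallel to an axis, on which $v$ has denominators at most $H$ at the positions $0,\dots,M$. By Newton's interpolation formula, $v$ modulo one has a period at most $D!H^{D+1}\le M$ on that line. So all its values there have denominators at most $H$. Extending one coordinate at a time, the same holds on $\ZZ^k$.

Write $v=\sum_\ell v_\ell$ over primes $\ell$, where the coefficients of $v_\ell$ have powers of $\ell$ as denominators. Modulo one, $v_\ell$ has a power of $\ell$ as a period. By the Chinese remainder theorem, there is $h\in\ZZ^k$ at which the denominators of all the $v_\ell(h)$ are simultaneously maximal. The denominator $q\le H$ of this $v(h)$ is a common denominator for all values of $v$. This proves the claim.

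\emph{Step 3: many variables.} We may assume $|m_t(\xi)|>4\delta$. Fix $h\in\mathcal B$ and write $\partial_h:=h\cdot\nabla$. Translation by $xh$, where $x\in[N]$, changes the uniform measure on $\Omega_t\cap\ZZ^k$ by at most $t^{-1/3}$. So Step 1 applies to $\psi(x)=\xi(y+xh)$ for a proportion at least $2\delta$ of the lattice points $y\in\Omega_t$. Pigeonhole in $q$, and translate back. We find $q_h\le H$ such that
\begin{equation}\label{good}
\|q_h\partial_h^j\xi(y)/j!\|\le N^{-1/4},\qquad1\le j\le D,
\end{equation}
on a set of lattice points $y$ whose cubes $y+[0,1)^k$ lie in $\Omega_t$ and have total volume at least $H^{-2}|\Omega_t|$.

Put $\eps_j:=H^{6D^2(D-j)}N^{-1/4}\le N^{-1/5}$. We prove the following by downward induction on $j=D,\dots,0$: there are a positive integer $Q\le H^{2(D-j)}$ and $\theta\in Q\xi+\ZZ^\Gamma$ with
\[
\sup_{\Omega_t}|\partial^\gamma\theta|\le\eps_j\qquad\text{whenever }|\gamma|=j+1.
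\]
For $j=D$ take $\theta=\xi$. Assume the statement for some $j\ge1$, and put $u_h:=q_h\partial_h^j\theta/j!$. At the points in \eqref{good} we have $\|u_h\|\le QN^{-1/4}\le\eps_j$. The first partial derivatives of $u_h$ are at most $H(kM)^D\eps_j$ on $\Omega_t$. Hence $\|u_h\|\le H^{D^2+2D+2}\eps_j$ on the corresponding cubes, and Lemma \ref{poly}(d) yields
\[
\|u_h(0)\|+\sup_{\Omega_t}|u_h-u_h(0)|\le\eps':=H^{5D^2}\eps_j,\qquad h\in\mathcal B.
\]
Apply Step 2 to the polynomial $h\mapsto\partial_h^j\theta(0)/j!$, obtaining $q\le H$. For $|\gamma|=j$, the derivative $\partial^\gamma\theta(x)$ is the finite difference of order $\gamma$ of $h\mapsto\partial_h^j\theta(x)/j!$. Therefore
\[
\sup_{\Omega_t}|\partial^\gamma\theta-\partial^\gamma\theta(0)|\le2^D\eps',\qquad\|q\gamma!\theta_\gamma\|\le2^DH\eps'.
\]
Multiply $Q$ and $\theta$ by $qD!$, and then subtract from each coefficient of degree $j$ its nearest integer. The derivatives of order $j$ of the new polynomial are at most $2^{D+1}D!H\eps'\le\eps_{j-1}$ on $\Omega_t$. This closes the induction.

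At $j=0$, the vector $b:=\xi-\theta/Q$ has denominator at most $H^{2D}$, and $|\nabla(\xi-b)|\le\sqrt kN^{-1/5}$ on $\Omega_t$. The proposition now follows from \eqref{approx}.
\end{proof}

\subsection{Major arcs: Gauss sums and transference}
Fix an even integer $p_0$ with $p_0'<p<p_0$. By interpolation and duality there is $\vartheta=\vartheta(p)\in(0,1]$ such that every convolution operator satisfies
\begin{equation}\label{interp}
\|m\|_{p\to p}\le\|m\|_{2\to2}^\vartheta\|m\|_{p_0\to p_0}^{1-\vartheta}.
\end{equation}
Fix an integer $r=r(p)$ with $3/r<\vartheta(1-\beta)$. For integers $s\ge1$ put
\[
H_s:=2^{4D^3s},\qquad y_s:=D^22^{2s/r},\qquad\eps_s:=H_s^{-2p_0ry_s},\qquad\eps_s^*:=\eps_s/H_s!.
\]
Let $\Sigma_s$ be the set of $b\in\QQ^\Gamma$ whose denominator has no prime power divisor above $H_s$, and has fewer than $r$ distinct prime divisors above $y_s$. These sets increase with $s$, and we put $\Sigma_0:=\emptyset$. It is essential that $r$ does not depend on $D$.

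Proposition \ref{IW} applies to $\Sigma_s$ for all $\eps\le\eps_s$, with $Q=H_s^{y_s}$. As moduli take the largest powers up to $H_s$ of the primes in $(y_s,H_s]$, together with the product of such powers over the primes up to $y_s$. Note also that denominators in $\Sigma_s$ divide $H_s!$ and are at most $1/\eps_s$. Distinct points of $\Sigma_s$ are more than $2\eps_s$ apart in the maximum norm.

\begin{lemma}\label{gauss}
If $b\in\QQ^\Gamma\setminus\Sigma_s$, then $|G(b)|\le2^{-s}$.
\end{lemma}
\begin{proof}
In one variable, a normalized complete sum of degree at most $D$ with denominator $\ell^e$, where $\ell$ is prime, is at most $5\ell^{-e/D}$ by \cite{CZ}. If $\ell>D$ it is also at most $D\ell^{-1/2}$. For $e=1$ this is Weil's bound. For $e\ge2$ only the at most $D-1$ classes modulo $\ell$ where the derivative vanishes contribute.

Let $b=B/\ell^e$, where $B\in\ZZ^\Gamma\setminus\ell\ZZ^\Gamma$ has homogeneous parts $B_j$. Let $v_j$ be the least $\ell$-adic valuation of a coefficient of $B_j$, and let $w$ be the valuation of $D!$. Take the largest $j$ with $v_j\le jw$. By finite differences, some $h\in\ZZ^k$ makes the valuation of $B_j(h)$ at most $v_j+w\le(j+1)w$. For $i>j$ we have $v_i>(j+1)w$. So for every $x\in\ZZ^k$ the coefficient of $n^j$ in $B(x+nh)$ has valuation at most $(D+1)w$. Averaging over these lines gives
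\[
|G(b)|^D\le5^D(D!)^{D+1}\ell^{-e}\le2^{2D^3}\ell^{-e},\qquad\text{and}\qquad|G(b)|\le D\ell^{-1/2}\ \text{ if }\ell>D.
\]
In general $G(b)$ factors over the prime powers in the denominator. A factor with $\ell^e>H_s$ is at most $2^{-s}$, and a factor with $\ell>y_s$ is at most $2^{-s/r}$.
\end{proof}

For $\eps\le\eps_s$ and a multiplier $m$ on $\RR^\Gamma$ define
\[
[m]_{s,\eps}(\xi):=\sum_{b\in\Sigma_s\setminus\Sigma_{s-1}}G(b)\,(m\phi_\eps^2)(\xi-b),\qquad[m]_s:=[m]_{s,\eps_s}.
\]
The next lemma replaces the sampling principle. Its proof uses the method of Coifman and Weiss \cite{CoW}.

\begin{lemma}\label{transfer}
Let $m$ be the Fourier transform of a finite measure $\sigma$ on $\RR^\Gamma$ with values in a finite-dimensional normed space $E$. If $E$ is a Hilbert space and $\eps\le\eps_s$, or if $E$ is arbitrary and $\eps\le\eps_s^*$, then
\[
\|[m]_{s,\eps}\|_{\ell^p\to\ell^p(E)}\lesssim2^{-\vartheta s}\|m\|_{L^p\to L^p(E)}.
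\]
For scalar $m$ and $\eps\le\eps_s$ we also have $\|[m]_{s,\eps}\|_{p_0\to p_0}\lesssim\|\sigma\|_{\rm TV}$.
\end{lemma}
\begin{proof}
For $y\in\RR^\Gamma$ put
\[
U_y(\xi):=\sum_{b\in\Sigma_s\setminus\Sigma_{s-1}}G(b)\ex((\xi-b)\cdot y)\phi_\eps(\xi-b),\qquad
U'_y(\xi):=\sum_{b\in\Sigma'}\ex((\xi-b)\cdot y)\phi_\eps(\xi-b).
\]
Here $\Sigma':=\Sigma_s$ in the first case and $\Sigma':=(H_s!)^{-1}\ZZ^\Gamma$ in the second.

The weight $G(b)$ is the average of $\ex(b\cdot(x)^\Gamma)$ over $x$ modulo $H_s!$. So Proposition \ref{IW}, for $\Sigma_s$ and $\Sigma_{s-1}$, gives $\|U_y\|_{p_0\to p_0}\lesssim1$. Lemma \ref{gauss} gives $\|U_y\|_{2\to2}\le2^{1-s}$. By \eqref{interp}, $\|U_y\|_{p\to p}\lesssim2^{-\vartheta s}$.

The operator $U'_y$ has norm $O(1)$ on $\ell^p(E)$. In the first case this follows from Proposition \ref{IW} and the Marcinkiewicz--Zygmund theorem. In the second case its kernel is nonnegative and has total mass $U'_y(0)=1$.

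Put $F(z):=U_{-z}f$. The cutoffs have disjoint supports, so
\[
[m]_{s,\eps}f=U'_z\big((\sigma*F)(z)\big)\qquad\text{for every }z\in\RR^\Gamma.
\]
Taking $z=0$ proves the last assertion. For the others, average the $p$-th power of the norm over $z$ in a large cube $\mathcal C$. Since $F$ is bounded in $\ell^p$, replacing it by $\one_{\mathcal C}F$ causes an error which tends to zero as $\mathcal C$ grows. Now apply the bound for $m$ in the variable $z$, at each point of $\ZZ^\Gamma$, and use $\|F(z)\|_p\lesssim2^{-\vartheta s}\|f\|_p$.
\end{proof}

\subsection{Major arcs: small and large scales}
We show that
\begin{equation}\label{major}
\|\cN(\one_{t\ge1}[\Phi_t]_sf)\|_p\lesssim s2^{-\vartheta s}(D^7k\log(2k))^\beta\|f\|_p.
\end{equation}
The numerical inequality behind \eqref{pointwise} also applies to the multipliers $[\,\cdot\,]_s$. Hence Proposition \ref{cont} and the Hilbert space case of Lemma \ref{transfer} give this bound for $[\Phi_t-g_{n(t)}]_s$. It remains to treat $[g_n]_s$ for $n=n(t)\ge0$.

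Let $n_s$ be the least power of two with $2^{n_s/2}\ge1/\eps_s^*$. Then $\log n_s\lesssim D^3s$. By \eqref{RM}, \eqref{mart} and Lemma \ref{transfer}, the scales $n\le n_s$ contribute $O(D^3s2^{-\vartheta s})\|f\|_p$. This is acceptable, as $7\beta>3$.

For $n>n_s$ we replace $\eps_s$ by $\eps_s^*$. The family $[g_{n(t)}]_{s,\eps_s^*}$ contributes $O(2^{-\vartheta s})\|f\|_p$, by \eqref{mart} and the second case of Lemma \ref{transfer} with the norm $\cN$. By Lemma \ref{poly}(b), $|\theta|_1\le R^{2-n}\cQ_n(\theta)^{1/2}$, so
\[
g_n(\theta)\,|\phi^2_{\eps_s}(\theta)-\phi^2_{\eps_s^*}(\theta)|\le4g_n(\theta)|\theta|_1/\eps_s^*\lesssim2^{-n/2}.
\]
Thus $[g_n]_s-[g_n]_{s,\eps_s^*}$ has norm $O(2^{-s-n/2})$ on $\ell^2$ and $O(1)$ on $\ell^{p_0}$. By \eqref{interp} its $\ell^p$ norms sum over $n>n_s$ to $O(2^{-\vartheta s})$. This proves \eqref{major}.

\subsection{Proof of Theorem \ref{large}}
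Define $T_s$ by $\log T_s:=AD^72^{3s/r}\log(2k)$, with $A=A(p)$ large, and take $T:=T_1$. Since $\log(1/\eps_s)\lesssim D^5s2^{2s/r}$, we can arrange that for $t\ge T_s$ Proposition \ref{weyl} applies and
\[
t^{-\kappa}\le2^{-s},\qquad t^{1/10}\ge R2^{Ds}/\eps_s.
\]
For $T_s\le t<T_{s+1}$ put $E_t:=m_t-\sum_{j\le s}[\Phi_t]_j$. We claim that
\begin{equation}\label{error}
|E_t(\xi)|\lesssim s2^{-s}.
\end{equation}

Call $b$ \emph{close} if $\sz{\xi-b}_t\le R4^{Ds}$. If $b$ is not close, then $|\Phi_t(\xi-b)|\le2^{-s}$ by Lemma \ref{poly}(c). Each $[\Phi_t]_j(\xi)$ has at most one nonzero term, so the fractions that are not close contribute at most $s2^{-s}$.

If no $b\in\Sigma_s$ is close, Proposition \ref{weyl} and Lemma \ref{gauss} give $|m_t(\xi)|\le2^{1-s}$, and \eqref{error} follows. Suppose instead that $b\in\Sigma_s$ is close, and put $\theta:=\xi-b$. Lemma \ref{poly}(b) gives $|\theta|_1+\sup_{\Omega_t}|\nabla\theta|\le t^{-4/5}$. So $b$ is the only close point of $\Sigma_s$, and $\phi_{\eps_j}^2(\theta)=1+O(2^{-s})$ for all $j\le s$. Its denominator is at most $t^{1/10}$, so \eqref{approx} gives $m_t(\xi)=G(b)\Phi_t(\theta)+O(2^{-s})$. This proves \eqref{error}.

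By Lemma \ref{transfer}, $\|E_t\|_{p_0\to p_0}\lesssim s$. With \eqref{error} and \eqref{interp} this gives $\|E_t\|_{p\to p}\lesssim s2^{-\vartheta s}$. By \eqref{TV}, Lemma \ref{transfer} and $\mathsf N(t)\simeq|\Omega_t|$, the path $E_t$ has length $O(k\log T_{s+1})$ on $[T_s,T_{s+1})$. Lemma \ref{length} yields
\begin{equation}\label{errsum}
\|\cN(\one_{[T_s,T_{s+1})}E_tf)\|_p\lesssim s2^{-\vartheta(1-\beta)s+3s/r}(D^7k\log(2k))^\beta\|f\|_p.
\end{equation}
Finally,
\[
\one_{t\ge T}m_t=\sum_{s\ge1}\one_{t\ge T_s}[\Phi_t]_s+\sum_{s\ge1}\one_{[T_s,T_{s+1})}(t)E_t.
\]
The bounds \eqref{major} and \eqref{errsum} are summable in $s$, by the choice of $r$. In view of \eqref{N}, the theorem follows.\qed

\section{Main examples: Proof of Theorem \ref{lower}}\label{examples}
All constants in this section are absolute, and $\PP_t$ is the uniform measure on $\Omega_t\cap\ZZ^k$.

\begin{lemma}\label{crit}
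Let $P\colon\ZZ^k\to\ZZ$ and $t_1<t_1'<\dots<t_J<t'_J$. Suppose that integers $H\ge1$ and $z_1,\dots,z_J$ satisfy
\[
\PP_{t'_j}(0\le P-z_j<H)\ge2\eta,\qquad\PP_{t_j}(-H<P-z_j<2H)\le\eta.
\]
Then $C_p^{\rm osc}\ge\eta(J/2)^{1/2}$. If $J'$ of the $z_j$ are pairwise at least $H$ apart, then both $C^{\rm osc}_p$ and $C_p^{\max}$ are at least $\eta(J'/2)^{1/p}$.
\end{lemma}
\begin{proof}
Take the shift on $\ZZ$, the function $f=\one_{[0,2H)}$ and the sequence $I=(t_1,\dots,t_J,t_J'+1)$. For $0\le x+z_j<H$ we have $A^P_{t'_j}f(x)\ge2\eta$ and $A^P_{t_j}f(x)\le\eta$. This proves the second assertion. It also shows that $\sum_j\|A^P_{t_j'}f-A^P_{t_j}f\|_2^2\ge\frac12\eta^2J\|f\|_2^2$. By Plancherel's theorem, some $\xi$ satisfies
\[
\sum_j\big|\EE_{t'_j}\ex(\xi P)-\EE_{t_j}\ex(\xi P)\big|^2\ge\eta^2J/2.
\]
For the first assertion, take the rotation of the circle by $\xi$ and $f(x)=\ex(x)$.
\end{proof}

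\subsection{Eccentric bodies}
Let $c\le(640k)^{-3}$. Put
\[
\nu:=\lfloor(k-1)/2\rfloor,\qquad n:=k-1-\nu,\qquad N:=\big\lfloor n\log_{64}\big(1/(640kc)\big)\big\rfloor,
\]
so that $N\ge2$ and $N\simeq L_0$. Let $u^1,u^2,\dots$ run cyclically through $\{0,1\}^\nu$. The boxes $B_j:=\prod_{i=0}^{n-1}[8^{\lfloor(j+i)/n\rfloor}]$ are nested, and $B_j$ has $8^j$ points. For $j\in[N]$ define
\[
S_j:=\bigcup_{i\in[j]}\{1\}\times\{u^i\}\times B_i\subset\ZZ^k.
\]
The convex hull of $S_j$ has no further lattice points, since the $u^i$ are vertices of a cube and the boxes are nested. Points of $S_N$ have norm at most $\rho:=\sqrt k\,8^{N/n+1}$.

For small $\eps>0$ put $\eps_j:=\eps^{N+1-j}$. Let $U$ be the convex hull of the closed ball of radius $1/(10\rho)$ about the origin and of the sets $(1-\eps_j)S_j$. We claim that
\begin{equation}\label{points}
(1-\eps_j)^{-1}U\cap\ZZ^k=S_j\cup\{0\}.
\end{equation}
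One inclusion is clear. For a lattice point $m$ on the left write
\[
(1-\eps_j)m=\lambda_0y+\sum_{i\in[N]}\lambda_i(1-\eps_i)s_i,
\]
a convex combination with $|y|\le1/(10\rho)$ and $s_i\in\operatorname{conv}S_i$. The first coordinate of $m$ is $0$ or $1$. If it is $0$, then $\sum_i\lambda_i(1-\eps_i)\le1/(10\rho)$, so $|m|<1$ and $m=0$. If it is $1$, then $\eps_j=\lambda_0(1-y_1)+\sum_i\lambda_i\eps_i$, so $\lambda_0+\sum_{i>j}\lambda_i\le3\eps$. Thus $m$ is within $O(\eps\rho)$ of $\operatorname{conv}S_j$, and belongs to $S_j$ once $\eps$ is small. This proves \eqref{points}.

The interior $\Omega$ of $U/\rho$ satisfies \eqref{norm} with $c_\Omega=c$, because $1/(10\rho^2)\ge c$. Its dilates contain exactly the lattice points \eqref{points} for $t$ slightly larger than $\rho/(1-\eps_j)$. At least $7/8$ of these points have middle coordinates $u=u^j$. Take $P:=\sum_{i\le\nu}2^iu_i$ and pair consecutive times. Lemma \ref{crit} applies with $H=1$, $\eta=1/8$, $J=\lfloor N/2\rfloor$ and $J'=\min\{J,2^{\nu-1}\}$. This proves the theorem in this range.

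\subsection{Round bodies}
Let $c>(640k)^{-3}$, so that $L_0\simeq k\log k$. For bounded $k$ it is enough to apply Lemma \ref{crit} to the unit ball, with $P(m)=2m_1$, $t_1=1$ and $t_1'=1.1$. So let $k$ be large.

The idea is to reserve a few coordinates which record the scale, so that a quadratic polynomial can act as a different linear form at each scale. Put $\nu:=\lfloor k^{1/7}\rfloor$, $n:=k-\nu$, $a:=(1/(8i))_{i\in[\nu]}$ and $\mathbf v:=(1,\dots,1)\in\RR^n$. Define
\[
U:=\big\{(u,w)\in\RR^\nu\times\RR^n:\ |u-a|+|w-\mathbf v/2|<\sqrt n,\ \ w\cdot\mathbf v<n/4\big\}.
\]
Then $B(0,\sqrt n/4)\subseteq U\subseteq B(0,2\sqrt n)$. So $\Omega:=U/(2\sqrt n)$ satisfies \eqref{norm} with any $c_\Omega\le1/8$.

For $j\in[\nu]$ and $\tau\in W_j:=[4j+\frac43,4j+\frac83]$, each coordinate of $\tau a$ is at distance at least $1/(6\nu)$ from $\frac12+\ZZ$. Hence the lattice point $u^j$ nearest to $\tau a$ depends only on $j$. Moreover, $u^j_j=1$ and $u^j_i=0$ for $i>j$. So there are integer linear forms $\chi_j$ on $\ZZ^\nu$ with $\chi_j(u^i)=\one_{i=j}$.

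\begin{lemma}\label{pin}
Let $\tau\in W_j$, and let $(u,w)$ be uniform in $\tau U\cap\ZZ^k$. Then $u=u^j$ with probability $1-o(1)$ as $k\to\infty$, uniformly in $j$ and $\tau$. Conditionally on $u=u^j$, the positive quantity $S:=\tau n/4-w\cdot\mathbf v$ is less than $2000\tau$ with probability at least $3\cdot10^{-4}$.
\end{lemma}
\begin{proof}
In the variable $Y:=\tau\mathbf v/2-w$, the fibre over $u$ is $\mathcal C(\rho(u)^2)$, where
\[
\rho(u):=(\tau\sqrt n-|u-\tau a|)_+,\qquad
\mathcal C(\lambda):=\{Y\in(\tau/2+\ZZ)^n:|Y|^2<\lambda,\ Y\cdot\mathbf v>\tau n/4\}.
\]
Here $S=Y\cdot\mathbf v-\tau n/4$. Let $Y$ be uniform in a nonempty $\mathcal C(\lambda)$ with $\lambda\le\tau^2n$. By symmetry, $\EE Y_1>\tau/4$ and $\EE Y_1^2\le\tau^2$.

Condition on $Y_2,\dots,Y_n$. This determines $Y_1-S$ and $h:=(\lambda-\sum_{i\ge2}Y_i^2)^{1/2}$, and $Y_1$ is uniform on the points of $\tau/2+\ZZ$ in $(\max\{-h,Y_1-S\},h)$. If $h\ge4$, at least one ninth of these points lie in $[h/2,h)$. Hence
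\[
\EE h^2\le16+36\,\EE Y_1^2\le37\tau^2.
\]

The conditional mean of $Y_1$ is at most $1/2$ when $Y_1-S\le-h$. Otherwise it is at most $h$, and then $S<2h$. By the Cauchy--Schwarz inequality,
\[
\tau/8\le\tau/4-1/2\le\sqrt{37}\,\tau\,\PP(S<2h)^{1/2}.
\]
So $\PP(S<2h)\ge1/2368$, while $\PP(h\ge1000\tau)\le37\cdot10^{-6}$. This proves the second assertion.

Since $\lambda-|Y|^2\le h^2$, we also get $|\mathcal C(\lambda-74\tau^2)|\le\frac12|\mathcal C(\lambda)|$. Let $z:=u-u^j\ne0$. The distance of $\tau a$ from the half-integers gives
\[
|u-\tau a|^2-|u^j-\tau a|^2\ge|z|^2/(3\nu),\qquad|u-\tau a|+|u^j-\tau a|\le2\sqrt\nu\,|z|.
\]
Also $\rho(u^j)\ge\tau\sqrt n/2$. If $\rho(u)>0$, it follows that $\rho(u^j)^2-\rho(u)^2\ge\tau\sqrt n\,|z|_1/(12\nu^2)$. Iterate the halving inequality and use $\tau\le8\nu$. The fibre over $u$ is then at most $2\exp(-c_0k^{1/14}|z|_1)$ times as large as the fibre over $u^j$, for an absolute $c_0>0$. The sum of these ratios over $z\ne0$ is $o(1)$.
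\end{proof}

With integers $b_j$ to be chosen, define
\[
P(u,w):=\sum_{j\in[\nu]}\chi_j(u)\Big(\frac{\nu!}j\,w\cdot\mathbf v+b_j\Big),\qquad
\zeta(\tau):=\frac{\nu!\,\tau n}{4j}+b_j\quad(\tau\in W_j).
\]
Choose the $b_j$ so that $\zeta$ is strictly increasing on $\bigcup_jW_j$. Put $H:=16000\,\nu!$ and $\eta:=10^{-4}$.

When $u=u^j$ we have $P=\zeta(\tau)-\nu!S/j$, and $\tau\le8j$ on $W_j$. By Lemma \ref{pin}, on $\tau U\cap\ZZ^k$ the event $\zeta(\tau)-H<P<\zeta(\tau)$ has probability at least $2\eta$. The event $P\ge\zeta(\tau)$ has probability at most $\eta$.

The interval $\zeta(W_j)$ has length $\nu!n/(3j)$, so it contains $\gtrsim n/j$ multiples of $2H$. In total there are $\gtrsim n\log\nu\simeq k\log k$ times $\tau$ with $\zeta(\tau)\in2H\ZZ$. Group them into consecutive pairs $\tau<\tau'$, and attach to each pair the integer $z:=\zeta(\tau')-H$. Since $z-H\ge\zeta(\tau)$, Lemma \ref{crit} applies with $J=J'\gtrsim k\log k$. This completes the proof of Theorem \ref{lower}.\qed

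\begin{remark}\label{last}
Lemma \ref{crit} gives two further lower bounds.
\begin{enumerate}[label=\arabic*.]
\item Take the Euclidean ball, $P(m)=|m|^2$, a large integer $H$, and the times with $t^2\in2H\ZZ\cap[kH,2kH]$. As $H\to\infty$ we have $\PP_t(t^2-H\le P<t^2)\ge1-e^{-1/4}-o(1)$. Hence $C^{\rm osc}_p\gtrsim k^\beta$ for large $k$. So even for the ball, Theorem \ref{main} is sharp in $k$ up to the logarithm.
\item Take $k=1$ and $\Omega=(-1,1)$. By Lagrange interpolation there are an integer $M\ge1$ and an integer polynomial $P$ of degree at most $D$, with $P(0)=0$, such that $P(m)=2Mj$ whenever $8^{j-1}\le|m|<8^j\le D/2$. The times $t=8^j$ give $C_p^{\rm osc}\gtrsim(\log D)^\beta$ for large $D$.
\end{enumerate}
\end{remark}

\end{document}
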